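\documentclass[a4paper]{amsart}
\usepackage{geometry,amsthm,amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\vv}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}
\newcommand{\tw}{\operatorname{tw}}

\title{On the density of graphs satisfying the list $H$-Hadwiger conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a graph $H$, let $f_\ell(H)$ be the largest list chromatic number of an $H$-minor-free graph. Trivially $f_\ell(H)\ge \vv(H)-1$, and equality is the list version of Seymour's $H$-Hadwiger conjecture. Fischer and Steiner asked how sparse $H$ has to be for equality to hold. They introduced the class $\mathcal H$ of graphs all of whose subgraphs attain equality, and proved that its $n$-vertex members have $o(n^2)$ edges. We prove the following.
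\begin{itemize}
\item The maximum number of edges of an $n$-vertex graph in $\mathcal H$ is $n\cdot\exp(\Theta(\sqrt{\log n}))$.
\item There is $c>0$ such that a bipartite graph of maximum degree at most $d$ belongs to $\mathcal H$ whenever each of its subgraphs $H'$ has treewidth at most $1+c\,\vv(H')/\log d$. This is best possible up to the value of $c$.
\end{itemize}
Thus $\mathcal H$ contains graphs whose average degree exceeds every power of $\log n$, although almost all graphs of average degree $C\log n$ miss equality by a factor of nearly $2$.
\end{abstract}

\maketitle

\section{Introduction}
Graphs in this paper are finite and simple. A graph $H$ is a \emph{minor} of $G$ if it arises from $G$ by deleting vertices and edges and contracting edges. Otherwise $G$ is \emph{$H$-minor-free}.

In 1943, Hadwiger~\cite{hadwiger} conjectured that $K_t$-minor-free graphs are $(t-1)$-colorable. The conjecture was recently disproved by OpenAI~\cite{oai1}. It does hold up to a constant factor, as shown by Norin and Steiner~\cite{ns}, and Norin~\cite{norin} reduced this factor to $3$. These developments add interest to a relaxation proposed by Seymour~\cite{seymour}: the \emph{$H$-Hadwiger conjecture} asserts, for a given graph $H$, that $H$-minor-free graphs are $(\vv(H)-1)$-colorable. As the statement fails for some $H$, the task is now to find out where it holds.

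\subsection*{The list version}
A graph is \emph{$k$-choosable} if, whenever every vertex is given a list of $k$ colors, it has a proper coloring from these lists. The least such $k$ is its \emph{list chromatic number} $\chi_\ell$. Let $f_\ell(H)$ be the maximum of $\chi_\ell(G)$ over all $H$-minor-free graphs $G$. The graph $K_{\vv(H)-1}$ shows that $f_\ell(H)\ge\vv(H)-1$.

For complete graphs this is far from an equality. Steiner~\cite{steiner} proved $f_\ell(K_t)\ge(2-o(1))t$. The bound $f_\ell(K_t)=O(t)$ is due to OpenAI~\cite{oai2}; see~\cite{guxu} for a shorter proof and~\cite{opw} for an explicit constant. At the sparse end, Norin and Turcotte~\cite{nt} proved $f_\ell(H)=\vv(H)-1$ for all large bipartite graphs of bounded degree from a class with strongly sublinear separators.

Fischer and Steiner~\cite{fs} asked how sparse $H$ has to be for this equality, and which structural properties imply it. Since adding many isolated vertices to any graph produces equality, they proposed to study the class
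$$\mathcal H:=\{H \mid f_\ell(H')=\vv(H')-1\text{ for every non-empty subgraph }H'\subseteq H\}$$
and the maximum number $h(n)$ of edges of an $n$-vertex graph in $\mathcal H$. They proved $h(n)=o(n^2)$. They also proved that almost all graphs with $n$ vertices and $\lceil C(\varepsilon) n\log n\rceil$ edges satisfy $f_\ell(H)\ge(2-\varepsilon)n$, which points to $O(n\log n)$ edges for typical members of $\mathcal H$. To our knowledge, no better upper bound on $h(n)$ and no superlinear lower bound were known.

\subsection*{Our contribution}
We answer the density question. The answer is neither linear nor of the order suggested by random graphs.

\begin{theorem}\label{thm:main}
There are constants $C_1,C_2>0$ such that for all sufficiently large $n$,
$$n\exp\bigl(C_1\sqrt{\log n}\bigr)\le h(n)\le n\exp\bigl(C_2\sqrt{\log n}\bigr).$$
\end{theorem}

Most of the work goes into the following structural criterion for membership in $\mathcal H$. It allows large degrees and, for fixed $d$, linear treewidth. It needs no lower bound on the order of $H$.

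\begin{theorem}\label{thm:pos}
There is $c>0$ such that the following holds for every integer $d\ge2$. If $H$ is a bipartite graph of maximum degree at most $d$, and $\tw(H')\le 1+c\,\vv(H')/\log d$ for every subgraph $H'\subseteq H$, then $H\in\mathcal H$.
\end{theorem}

To apply it, we construct graphs of large degree in which all subgraphs have small treewidth.

\begin{theorem}\label{thm:constr}
Let $d$ be a sufficiently large integer, let $\ell\ge64$ be an integer and put $q:=\lceil128\,\ell\log d\rceil$. There is a bipartite graph $H$ with at most $2^{q+1}$ vertices, at least $2^{q-1}d$ edges and maximum degree at most $2d$, such that $\tw(H')\le1+2^{16}\vv(H')/\ell$ for every $H'\subseteq H$.
\end{theorem}

Combined with the upper bound in Theorem~\ref{thm:main}, this also shows that our criterion is tight.

\begin{corollary}\label{cor:tight}
Theorem~\ref{thm:pos} becomes false if $c$ is replaced by a sufficiently large constant.
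\end{corollary}

Theorem~\ref{thm:pos} of course also yields the ordinary $H$-Hadwiger conjecture for these graphs. We do not obtain a complete characterization of $\mathcal H$, and the asymptotic value of $f_\ell(K_t)$ remains open.

Like Norin and Turcotte~\cite{nt}, we cut $H$ into pieces, find the pieces separately and link them. However, their proof bounds the degeneracy of $H$-minor-free graphs, and this is impossible here. If $H$ is one of our extremal $n$-vertex graphs, a first-moment calculation shows that almost all graphs on $3n$ vertices are $H$-minor-free, while their minimum degree exceeds $n$. Instead we extract the minor from a failed coloring. If a greedy procedure spends $x$ colors on classes with at least two vertices and then gets stuck, it leaves a clique that is about $x$ vertices too small to contain $H$. We show that the discarded color classes can host pieces of $H$ of total order $1.1x$, and the surplus pays for the links.

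The upper bound uses the pasting construction of~\cite{steiner,fs}, applied to a subgraph chosen in the manner of Koml\'os and Szemer\'edi~\cite{ks}. Theorem~\ref{thm:constr} is a relative, for vertex cuts, of a hypercube-based construction by Moshkovitz and Shapira~\cite{ms}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects our tools. Theorems~\ref{thm:pos} and~\ref{thm:constr} are proved in Sections~\ref{sec:pos} and~\ref{sec:constr}. Section~\ref{sec:main} proves the upper bound, which is independent of these two sections, and then deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:tight}.

\subsection*{Notation and terminology}
Logarithms are natural. We write $\vv(G)$, $\e(G)$ and $\tw(G)$ for the order, the number of edges and the treewidth of $G$, and call $\e(G)/\vv(G)$ its \emph{density}. For $S\subseteq V(G)$, the set $N(S)$ consists of the vertices outside $S$ with a neighbor in $S$, and $N[S]:=S\cup N(S)$. An \emph{$A$--$B$ path} meets $A$ only in its first and $B$ only in its last vertex. An \emph{$H$-model} in $G$ is a family $(Z_v)_{v\in V(H)}$ of disjoint connected vertex sets, the \emph{branch sets}, with an edge between $Z_u$ and $Z_v$ whenever $uv\in E(H)$. Such a family exists if and only if $H$ is a minor of $G$. It is \emph{rooted} at an injection $\rho:V(H)\to V(G)$ if $\rho(v)\in Z_v$ for all $v$. We use the standard Chernoff and Hoeffding bounds freely.

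\section{Preliminary lemmas}\label{sec:prelim}
We begin with three known results. The third is the density increment theorem of Norin, Postle and Song, with its parameter set to $1/100$.

\begin{lemma}[\cite{fs}]\label{lem:paste}
Let the vertex set of a graph be partitioned into cliques $A$ and $B$, where every vertex of $B$ has at most $j$ non-neighbors in $A$. Then the graph obtained by identifying sufficiently many copies of it along $A$ has list chromatic number at least $|A|+|B|-j$.
\end{lemma}

\begin{lemma}[\cite{kierstead,rs}]\label{lem:pot}
If $G$ is not $z$-choosable, then it cannot be colored from some assignment of lists of size $z$ that uses fewer than $\vv(G)$ colors in total.
\end{lemma}

\begin{lemma}[\cite{nps}]\label{lem:incr}
There is a constant $C$ with the following property. Suppose that $G$ has density $z\ge C$ and no minor of density at least $D$, and let $s:=D/z$. Then $G$ has a subgraph with at most $Cs^{1.01}D$ vertices and density at least $s^{-0.01}z/C$.
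\end{lemma}

\begin{definition}
A graph $J$ is \emph{$(p,d)$-universal} if it has minimum degree at least $p$, and for every graph $P$ with $\vv(P)\le p$ and $\e(P)\le dp$ and every injection $\rho:V(P)\to V(J)$ there is a $P$-model in $J$ rooted at $\rho$.
\end{definition}

\begin{lemma}\label{lem:univ}
There is a constant $C_0$ such that for all integers $p\ge1$ and $d\ge2$, every graph of density at least $C_0p\sqrt{\log d}$ has a $(p,d)$-universal subgraph.
\end{lemma}
\begin{proof}
By adding isolated vertices, it suffices to consider graphs $P$ with exactly $p$ vertices. Reed and Wood~\cite{rw} proved that there is $z=O(p\sqrt{\log d})$, $z\ge1$, such that density at least $z$ forces every such $P$ as a minor. Wollan~\cite{wollan} proved that in this situation every $p$-connected graph of density at least $9z+26833p$ has a $P$-model with any prescribed roots. Finally, by Mader's theorem~\cite{mader}, a graph of density at least $2t$ has a $t$-connected subgraph, and this subgraph has density at least $t/2$. We take $t=\lceil 2(9z+26833p)\rceil$.
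\end{proof}

\begin{definition}
A \emph{division} of a graph $F$ is a list $F_1,\dots,F_q$ of non-empty subgraphs, called \emph{parts}, whose union is $F$. We write $\partial F_i$ for the set of vertices of $F_i$ that also lie in another part, and call $\sum_i|\partial F_i|$ the \emph{overlap} of the division.
\end{definition}

\begin{lemma}\label{lem:div}
Let $\delta\le1/24$ and $64\le r\le m$. Let $F$ be an $m$-vertex graph with $\tw(F')\le1+\delta\vv(F')$ for all $F'\subseteq F$. Then $F$ has a division into at most $2(m/r)^{2.5}$ parts of order at most $r$, with overlap at most
$$2m\Bigl(\exp\bigl(\delta(4\log(m/r)+1)+11/r\bigr)-1\Bigr).$$
\end{lemma}
\begin{proof}
A subgraph on $x\ge48$ vertices has a $\frac23$-balanced separation of order at most $2+\delta x\le x/12$. So it is the union of two subgraphs of order at most $3x/4$ that share at most $2+\delta x$ vertices. Put $m_i:=(3/4)^im$ and $t:=\lceil\log_{4/3}(m/r)\rceil$, so that $3r/4<m_t\le r$. Starting from $F$, in round $i=1,\dots,t$ we split every part of order greater than $m_i$ in this way. After round $i$ all parts have order at most $m_i$, and the round multiplies the total order of the parts by at most $1+\delta+2/m_i$. We have $\sum_i2/m_i\le11/r$, $t\le4\log(m/r)+1$ and $2^t\le2(m/r)^{2.5}$. The claim follows, since the overlap of a division is at most $2(\sum_i\vv(F_i)-m)$.
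\end{proof}

\section{Proof of Theorem~\ref{thm:pos}}\label{sec:pos}
Throughout this section, $\gamma>0$ is a sufficiently small absolute constant, and $d_0$ is an integer that is sufficiently large in terms of $\gamma$. We first isolate the properties of the excluded minor that the proof uses.

\begin{definition}\label{def:divisible}
Let $d\ge d_0$ be an integer and $\lambda:=(\log d)^{2/3}$. A graph $F$ on $m\ge d^{2000}$ vertices is \emph{$d$-divisible} if it is bipartite and $d$-degenerate and has
\begin{enumerate}[(i)]
\item a division with overlap at most $\gamma m$, whose parts have order at most $m/d^{1200}$ and maximum degree at most $d$;
\item a division with overlap at most $m/\lambda$ into at most $\lambda^3$ parts of order at most $m/\lambda$;
\item an independent set of at least $m/d^5$ vertices, which either all have degree at most $1$, or all have degree at most $d$ and pairwise distance at least $5$.
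\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:key}
If $F$ is $d$-divisible, then $f_\ell(F)=\vv(F)-1$.
\end{lemma}

Until Lemma~\ref{lem:key} is proved, we fix a $d$-divisible graph $F$ and put
$$m:=\vv(F),\qquad k:=\lfloor m/1000\rfloor,\qquad K:=d^{100}.$$
Thus $m\ge K^{20}$, and the parts in (i) have order at most $m/K^{12}$.

We start with two embedding lemmas. The first finds $F$ next to a near-clique that is only very slightly too small.

\begin{lemma}\label{lem:scatter}
Let $p\le m/d^5$ be a positive integer. Let $Q$ be a vertex set in a graph such that every vertex of $Q$ is non-adjacent to at most $\mu$ other vertices of $Q$, and $|Q|\ge m-p+2d\mu$. Suppose that
\begin{enumerate}[(a)]
\item every vertex of $Q$ has at least $p$ neighbors outside $Q$, and
\item there are disjoint connected sets $Z_1,\dots,Z_p$ outside $Q$ and disjoint sets $Q_i\subseteq Q\cap N(Z_i)$ of size $d$.
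\end{enumerate}
Then the graph contains $F$ as a minor.
\end{lemma}
\begin{proof}
Let $I=\{u_1,\dots,u_p\}$ be a subset of the set in (iii). Suppose first that its vertices have degree at most $d$ and pairwise distance at least $5$. Use $Z_i$ as the branch set of $u_i$ and map the neighbors of $u_i$ injectively into $Q_i$. The set $N_F(I)$ is independent, and every vertex outside $I$ has at most $d$ neighbors in it. We place the remaining vertices into $Q$ in an order witnessing $d$-degeneracy. At each step at most $m-p-1$ vertices of $Q$ are occupied, and the current vertex has at most $2d$ neighbors that are already placed. So a suitable image exists.

If the vertices of $I$ have degree at most $1$, we embed $F-I$ into $Q$ in the same greedy way and then use (a) to place $I$ outside $Q$.
\end{proof}

The next lemma is the source of the surplus mentioned in the introduction. What matters is that the factor $3/4$ is smaller than $1$.

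\begin{lemma}\label{lem:block}
Let $a\ge2$ and $r\ge1$ be integers, and let $U$ be a graph with independence number $\alpha(U)\le a$ and $\vv(U)\ge2ar(a+d+2)$. Then for every bipartite graph $P$ with at most $r$ vertices and maximum degree at most $d$, there is a $P$-model in $U$ using at most $\frac34a\,\vv(P)$ vertices.
\end{lemma}
\begin{proof}
Let $P_1,P_2$ be the color classes of $P$, with $|P_1|\le|P_2|$. It suffices to give the vertices of $P_1$ branch sets of size at most $\frac32a-1$, and those of $P_2$ single vertices. Put $u:=2ar$.

Suppose first that some $u$ vertices induce a subgraph with independence number at most $a/2$. One of its components has ratio $\vv/\alpha$ at least $4r$. By the argument of Duchet and Meyniel~\cite{dm}, a connected graph has a connected dominating set of size at most $2\alpha-1$, which here is at most $a-1$. After deleting this set, some component of the rest has a ratio that is smaller by at most $2$. We pass to this component and repeat, $|P_1|$ times in all. At least $r$ vertices remain, and each has a neighbor in every deleted set. This gives the required model.

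Now suppose that every set of $u$ vertices contains an independent set of size greater than $a/2$. Then every independent set $I$ of size $\lceil a/2\rceil$ satisfies $\vv(U-N[I])<u$, because $\alpha(U-N[I])\le a/2$. As long as at most $u$ vertices have been used, the unused ones induce a graph of maximum degree at least $(\vv(U)-u)/a-1\ge u$. This graph therefore contains a star with $\lceil a/2\rceil$ independent leaves. Choose $|P_1|$ disjoint such stars as branch sets; each has $\lceil a/2\rceil+1\le\frac32a-1$ vertices. Then choose images for the vertices of $P_2$ greedily. Each choice has to avoid at most $u$ used vertices and at most $du$ vertices that miss one of the relevant stars.
\end{proof}

Towards a contradiction to Lemma~\ref{lem:key}, let $G$ from now on be an $F$-minor-free graph that is not $(m-1)$-choosable, with as few vertices as possible. Then $G$ has minimum degree at least $m-1$. By Lemma~\ref{lem:univ}, every minor of $G$ has density less than
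$$D:=C_0m\sqrt{\log d}\le dm.$$

\begin{definition}
A non-empty set $S\subseteq V(G)$ is \emph{$j$-cohesive} if, for every set $Z$ with $|Z|\le j/2$, the set $S\setminus Z$ lies within one component of $G[N[S]]-Z$. A \emph{cell} is a $k$-cohesive set $S$ with $|N(S)|\le2k$.
\end{definition}

By Menger's theorem, any two subsets of size at least $t$ of a $j$-cohesive set $S$ are joined by $t$ disjoint paths in $G[N[S]]$, provided that $t\le\lfloor j/2\rfloor+1$. Also, every vertex of a cell has at least $0.99m$ neighbors in the cell.

\begin{lemma}\label{lem:cohesive}
If $S$ is inclusion-minimal among the non-empty sets with $|N(S)|\le j$, then $S$ is $j$-cohesive.
\end{lemma}
\begin{proof}
Suppose that $|Z|\le j/2$ and that two components of $G[N[S]]-Z$ meet $S$. One of them contains at most $j/2$ vertices of $N(S)$. Its intersection $T$ with $S$ is a non-empty proper subset of $S$ with $|N(T)|\le j$, a contradiction.
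\end{proof}

Next we show that cells are small. This step uses only the minimum degree of $G$. The rerouting at its start follows Norin, Postle and Song~\cite{nps}.

\begin{lemma}\label{lem:small}
Every cell $S$ satisfies $|S|\le Km$.
\end{lemma}
\begin{proof}
Suppose that $|S|>Km$. We will find an $F$-model in $G$.

\smallskip\emph{Step 1: Dense subgraphs.}
Let $F_1,\dots,F_q$ be the division from (ii). By Lemmas~\ref{lem:incr} and~\ref{lem:univ}, every subgraph of $G$ of density at least $m/100$ contains a $(\lceil3m/\lambda\rceil,d)$-universal subgraph on at most $m\log^2d$ vertices. We remove such subgraphs from $G[S]$ one by one, until we have $q+1$ of them or the density of the rest drops below $m/100$.

Suppose that we obtain $J_0,\dots,J_q$. For each $i\ge1$ choose in $J_i$ one terminal for every vertex of $\partial F_i$. There are at most $m/\lambda\le k/2$ terminals, so they can be joined to $J_0$ by disjoint paths. We treat $i=1,\dots,q$ in turn. On every path that meets $J_i$, mark the first and the last vertex in $J_i$. Obtain a graph from $F_i$ by identifying the vertices of $\partial F_i$ with their terminals, adding the other marked vertices, and joining the two marks of each path whenever they are distinct. This graph has at most $3m/\lambda$ vertices, so it has a model in $J_i$ in which every marked vertex lies in its own branch set. Reroute every path between its marks through their branch sets.

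The paths stay disjoint, and each meets the $F_i$-model at most in the branch set of its own terminal. Later reroutings add no vertices of $J_i$. Finally, take a forest on the ends of the paths in $J_0$ whose components are the sets of ends that belong to the same vertex of $F$. A rooted model of this forest in $J_0$ completes an $F$-model.

Hence we may assume that there is a set $X\subseteq S$ with $|X|\le dm$ such that $G[S\setminus X]$ has density less than $m/100$. At least two thirds of its vertices have degree at most $0.06m$ in it. So the set $W$ of vertices in $S\setminus X$ with at least $0.9m$ neighbors in $X$ satisfies $|W|\ge|S|/2$.

Let $\Gamma$ be the graph on $S\setminus X$ formed by the edges with an end in $W$, and put $p:=\lceil m/d^8\rceil$. By the same two lemmas, every subgraph of $\Gamma$ of density at least $m/d^7$ contains a $(p,d)$-universal subgraph on at most $d^{10}m$ vertices, which we call a \emph{cluster}. We remove clusters from $\Gamma$ until we have $d^{13}$ of them or the density of the rest drops below $m/d^7$.

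\smallskip\emph{Step 2: The case of $d^{13}$ clusters.}
A cluster has minimum degree at least $p$ and all its edges meet $W$, so it has at least $p$ vertices in $W$. Call exactly $p$ of them its \emph{roots}, and let $t:=d^{13}p$ be the total number of roots. Call $x\in X$ \emph{popular} if it is adjacent to at least $t/(10d)$ roots. On average, a root has at least $0.8m$ popular neighbors.

Set aside the $d^9$ clusters whose roots send the most edges to popular vertices. They have at least $dm\ge|X|$ roots, so the bipartite graph between these roots and the popular vertices has density at least $0.4m$. It contains a $(\lceil2\gamma m\rceil,2)$-universal subgraph $J$, and $J$ contains at least $2\gamma m$ popular vertices.

Group the parts of the division from (i) into at most $3d^{10}$ bundles of total order at most $2m/d^{10}$ each. We treat the bundles one at a time, using for each a new cluster and some popular vertices of $J$, at most $\gamma m$ altogether. Let $X'$ be the set of popular vertices of $J$ that are still unused, so $|X'|\ge\gamma m\ge p$. Each of them is adjacent to at least $t/(10d)-4d^{10}p\ge t/(20d)$ roots of clusters that are neither used nor set aside. So one such cluster has at least $|X'|p/(20d)$ edges between its roots and $X'$. By K\H{o}nig's theorem, these edges contain a matching of size at least $p/(20d)\ge2m/d^{10}$.

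In this cluster, take disjoint models of the parts of the bundle, rooted at matched roots. For every vertex in the boundary of a part, add the matching partner of its root to its branch set. When all bundles are treated, a rooted forest model in $J$ joins the branch sets belonging to the same vertex of $F$. This gives an $F$-model.

\smallskip\emph{Step 3: The case of fewer clusters.}
Let $X^*$ be the union of $X$, $N(S)$ and the clusters, and let $W^*:=W\setminus X^*$. Then $|X^*|\le d^{24}m$ and $|W^*|\ge|S|/3$. In total, the vertices of $W^*$ have at most $2|S|m/d^7$ neighbors outside $X^*$, counted with multiplicity. Now call $x\in X^*$ \emph{popular} if it has at least $|S|/d^{31}$ neighbors in $W^*$. At most $|S|m/d^7$ edges join $W^*$ to the other vertices of $X^*$. Hence for at least $|S|/6$ vertices $w\in W^*$, the set $Q_w$ of popular neighbors of $w$ has size at least $m-19m/d^7$.

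Put $\mu:=m/d^7$. As long as possible, pick an uncontracted such $w$ and a vertex $x\in Q_w$ that is currently non-adjacent to more than $\mu$ other vertices of $Q_w$, and contract $w$ into $x$. Each step adds more than $\mu$ edges within $X^*$, so there are at most $D|X^*|/\mu\le d^{32}m\le|S|/d^{68}$ steps. At the end some such $w$ is uncontracted, and every vertex of $Q:=Q_w$ is non-adjacent to at most $\mu$ others.

We apply Lemma~\ref{lem:scatter} with $p':=\lfloor m/d^5\rfloor$, noting that $|Q|\ge m-p'+2d\mu$. Every vertex of $Q$ has at least $|S|/(2d^{31})+p'$ uncontracted neighbors in $W^*$, which gives (a). For (b) we pick single vertices of $W^*$ greedily. At each step at least $m/2$ vertices of $Q$ are unused, so some unused and uncontracted vertex of $W^*$ is adjacent to at least $m/(4d^{31})\ge d$ of them. Thus $F$ is a minor of $G$.
\end{proof}

We now show that a random tenth of a cell can carry all the links that we need. See~\cite{sampling} for general results on connectivity under sampling; arguments similar to the one below appear in~\cite{oai2,guxu}.

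\begin{definition}
A subset $R$ of a cell $S$ is a \emph{reserve} if the following holds. For every set $Z$ with $|Z|\le3\gamma m$ and all $u_1,v_1,\dots,u_t,v_t\in S$ with $t\le2\gamma m$, not necessarily distinct, there are disjoint paths $L_1,\dots,L_t$ in $G[R\cup N(S)]-Z$ such that $L_i$ joins a neighbor of $u_i$ to a neighbor of $v_i$.
\end{definition}

\begin{lemma}\label{lem:reserve}
Let $S$ be a cell, and let $R$ contain each vertex of $S$ independently with probability $1/10$. Then $R$ is a reserve with probability at least $0.9$.
\end{lemma}
\begin{proof}
Put $s:=\lceil30K\log(Km)\rceil$. Consider non-empty sets $D_1,D_2\subseteq S$ of size at most $s+1$ such that every vertex of $S$ has a neighbor in $D_1\cup D_2$. Let $U_i$ be the set of vertices of $S$ with a neighbor in $D_i$. Then $|U_i|\ge0.99m$, so we may fix at least $k/2$ disjoint $U_1$--$U_2$ paths in $G[N[S]]$. As $U_1\cup U_2=S$, their inner vertices lie in $N(S)$.

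By Lemma~\ref{lem:small} there are $\exp(O(K\log^2m))$ pairs $(D_1,D_2)$, and $K\le m^{1/20}$. So by the Chernoff bound, the following hold with probability at least $0.9$: for every pair, at least $k/400$ of its paths have both ends in $R$; and every vertex of $S$ has at least $m/20$ neighbors in $R$. We show that $R$ is then a reserve.

We claim that for $|Z'|<k/400$, the set $R\setminus Z'$ lies within one component of $G[R\cup N(S)]-Z'$. Otherwise, split $R\setminus Z'$ into non-empty sets $R_1,R_2$ with no path between them in this graph. Every vertex of $S$ is adjacent to at least a $1/(25K)$-fraction of $R\setminus Z'$. So with positive probability, $s$ random vertices of $R\setminus Z'$ include a neighbor of every vertex of $S$. This yields a pair as above with $D_i\subseteq R_i$. One of its paths has both ends in $R$ and avoids $Z'$. It connects $D_1$ to $D_2$, which is a contradiction.

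Given $Z$ and the vertices $u_i,v_i$, choose $2t$ distinct neighbors for them in $R\setminus Z$. By Lemma~\ref{lem:univ}, the graph $G[R\setminus Z]$ has a $(\lceil4\gamma m\rceil,2)$-universal subgraph $J$. Since $|Z|+2t<k/400$, the claim and Menger's theorem give disjoint paths from the chosen neighbors to $J$ in $G[R\cup N(S)]-Z$. A rooted model of a matching in $J$ pairs them up as required.
\end{proof}

The following lemma is the only place where we use more about colorings than the minimum degree of $G$.

\begin{lemma}\label{lem:capacity}
Let $S$ be a cell and $b:=|N(S)|$. There are an integer $x$ with $0\le x<m-b$, a clique $Q\subseteq S$ with $|Q|\ge m-b-x$, and a reserve $R\subseteq S$ with $|R\cap Q|\le|Q|/10+m/K$, such that the following holds if $x\ge m/d^6$.

For every set $Z$ with $|Z\setminus Q|\le x/100$, any parts of the division from \textup{(i)} of total order at most $1.1x$ have disjoint models in $G[S\setminus(Q\cup R\cup Z)]$.
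\end{lemma}
\begin{proof}
Since $G-S$ is $(m-1)$-choosable, $G[S]$ is not $(m-1-b)$-choosable. By Lemmas~\ref{lem:pot} and~\ref{lem:small}, this is witnessed by lists of size $m-1-b$ that use at most $Km$ colors in total.

We color greedily. In each step, choose an unused color and an independent set of uncolored vertices that have this color in their lists, with the set as large as possible over all unused colors. Give the color to this set. Stop when no such set has two vertices, or after $m-1-b$ steps. Let $x$ be the number of steps made and $z:=m-1-b-x$.

Some vertex is uncolored, and every uncolored vertex has at least $z$ unused colors. If $z=0$, let $Q$ consist of one uncolored vertex. If $z>0$, keep exactly $z$ unused colors at every uncolored vertex. By Hall's theorem, some color is kept at more than $z$ vertices, since otherwise we could finish the coloring with distinct colors. These vertices form a clique $Q$. In both cases $|Q|\ge m-b-x$.

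For $a\ge2$, let $x_a$ be the number of color classes of size $a$ and let $Y_a$ be their union. Call $a$ \emph{good} if $a\le K^2$ and $x_a\ge m/K^3$. For good $a$, give each vertex of $Y_a$ weight $1/a$, and give all other vertices weight $0$. The total weight is at least $x-2m/K$. By Lemma~\ref{lem:reserve} and Hoeffding's inequality, there is a reserve $R$ of weight at most $x/10+m/K$ with $|R\cap Q|\le|Q|/10+m/K$.

Suppose that $x\ge m/d^6$. We find the models one by one, spending weight at most $\frac34\vv(P)$ on a part $P$. At any time, the unused vertices outside $R\cup Z$ have weight at least
$$x-\frac{3m}{K}-\frac{x}{10}-\frac{x}{100}-\frac34\cdot1.1x\ge\frac{x}{20}.$$
So for some good $a$, at least $|Y_a|/20\ge x_a/10$ vertices of $Y_a$ are available.

Consider the moment just before the first class of size $a$ was colored. At that moment, every vertex of $Y_a$ had at least $x_a$ unused colors. Hence one color that was then unused appears in the lists of a set $U\subseteq Y_a$ of at least $x_a^2/(10Km)\ge m/(10K^7)$ available vertices. By the greedy rule, $\alpha(G[U])\le a$. Lemma~\ref{lem:block} with $r=\lfloor m/K^{12}\rfloor$ gives a model of the next part $P$ in $G[U]$ with at most $\frac34a\,\vv(P)$ vertices, as required.
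\end{proof}

We can now put the pieces together. It remains to choose a cell whose $b$ outside neighbors, which cost $b$ colors, also lead to enough room elsewhere in $G$.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $S_{-1}:=V(G)$. For $i=0,\dots,k$, let $S_i$ be an inclusion-minimal non-empty subset of $S_{i-1}$ with $|N(S_i)|\le i$. By Lemma~\ref{lem:cohesive}, $S_i$ is $i$-cohesive. Fix the least $i\ge0$ with $S_i\subseteq N[S_k]$, and put $S:=S_i$ and $b:=|N(S)|\le i$. Every vertex of $S$ has at least $m-1-2k$ neighbors in $S_k$. So $S$ inherits $k$-cohesiveness from $S_k$ and is a cell.

Let $x,Q,R$ be given by Lemma~\ref{lem:capacity} and put $\sigma:=x+b<m$. Then $m-\sigma\le|Q|<m$.

\smallskip\emph{Case 1: $\sigma\le m/d^5$.}
We apply Lemma~\ref{lem:scatter} with $\mu=0$ and $p:=m-|Q|$. Condition (a) follows from the minimum degree of $G$. For (b), take a maximal family of disjoint stars, each with its center outside $Q$ and $d$ leaves in $Q$. We may assume that there are fewer than $p$ stars.

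Then at least $m/2$ vertices of $Q$ are uncovered. By (a), each has a neighbor outside $Q$ that is not a center, and such a neighbor is adjacent to fewer than $d$ uncovered vertices of $Q$. So there is a matching of size at least $m/(2d)$ between uncovered vertices of $Q$ and such neighbors. All but $b\le m/d^5$ of its outer ends lie in $S$. Each outer end in $S$ has fewer than $pd+d$ neighbors in $Q$, and hence at least $m/2$ in $N[S]\setminus Q$.

We now choose $Z_1,\dots,Z_p$ greedily, each consisting of $d$ outer ends and a common neighbor outside $Q$. At every step at least $m/(4d)$ outer ends in $S$ are unused, and each has at least $m/4$ unused neighbors in $N[S]\setminus Q$. Since $|N[S]|\le2Km$, some unused vertex outside $Q$ is adjacent to at least $m/(32dK)\ge d$ of them. The matching supplies the sets $Q_1,\dots,Q_p$. So (b) holds and $F$ is a minor of $G$, a contradiction.

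\smallskip\emph{Case 2: $\sigma>m/d^5$.}
Order the parts $F_j$ of the division from (i) by increasing ratio $|\partial F_j|/\vv(F_j)$. Let $F_1,\dots,F_t$ be the shortest initial segment of total order at least $1.05\sigma$, or all parts if there is no such segment. Then
$$\sum_{j\le t}\vv(F_j)\le1.06\sigma\qquad\text{and}\qquad\sum_{j\le t}|\partial F_j|\le\gamma\sum_{j\le t}\vv(F_j)\le2\gamma\sigma.$$
Let $F_0$ be the union of the remaining parts and $T:=V(F_0)\cap\bigcup_{j=1}^tV(F_j)$, so $|T|\le2\gamma\sigma$. If $F_0$ is not empty, then $\vv(F_0)\le m-1.04\sigma$.

We claim that there is a cell $S^*$ with a reserve $R^*$, together with
\begin{itemize}
\item disjoint $S^*$--$Q$ paths $(M_v)_{v\in T}$, whose vertices in $N[S^*]$ form a set $Z$ of size at most $3\gamma m$, and
\item disjoint models of $F_1,\dots,F_t$ in $G[S^*\setminus(Q\cup R^*\cup Z)]$.
\end{itemize}

If $b\le\sigma/100$, take $S^*:=S$ and $R^*:=R$, and let the paths $M_v$ be distinct single vertices of $Q$. Since $1.06\sigma\le1.1x$, Lemma~\ref{lem:capacity} gives the models.

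Now suppose that $b>\sigma/100$. Then $i\ge1$, $\sigma\le m/10$ and $|Q|\ge0.9m$. By the choice of $i$, the set $S_{i-1}\setminus N[S_k]$ is non-empty. Its neighborhood lies in $N(S_{i-1})\cup N(S_k)$, and so has size at most $2k$. By Lemma~\ref{lem:cohesive} this set contains a cell $S^*$, which is disjoint from $S$. As $S_{i-1}$ is $(i-1)$-cohesive, there are at least $b/2$ disjoint $S^*$--$Q$ paths. Among them choose the $|T|\le200\gamma b$ paths with the fewest vertices in $N(S^*)$. Together they contain at most $400\gamma\cdot2k\le\gamma m$ such vertices, so $|Z|\le3\gamma m$.

Apply Lemma~\ref{lem:capacity} to $S^*$ to obtain $x^*,Q^*,R^*$. The parts $F_1,\dots,F_t$ have total order at most $0.11m$. If $|Q^*|\ge m/2$, they fit into the clique $Q^*\setminus(R^*\cup Z)$. Otherwise $x^*\ge0.49m$, and the lemma provides the models. This proves the claim.

For each vertex $v$ of $F_1\cup\dots\cup F_t$, we have to join its branch sets in the different models to each other and, if $v\in T$, to the first vertex of $M_v$. This takes at most $\sum_{j\le t}|\partial F_j|\le2\gamma\sigma$ links. Since $R^*$ is a reserve, the links can be realized by disjoint paths in $G[R^*\cup N(S^*)]-Z$. These paths avoid the models and the paths $M_v$. As $Q$ is a clique, we may shorten each of them so that it has at most two vertices in $Q$.

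At least $m-\sigma-4\gamma\sigma$ vertices of $Q$ now lie on no link, among them the ends of the paths $M_v$. So each vertex of $V(F_0)\setminus T$ can be given its own unused vertex of $Q$. After this, the branch set of every vertex of $F_0$ meets $Q$, and all edges of $F$ are represented. We have found an $F$-model in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By decreasing $c$, we may assume $d\ge d_0$. The hypothesis passes to subgraphs, so it suffices to prove $f_\ell(H)=m-1$, where $m:=\vv(H)$.

If $H$ is a forest, then it is a subgraph of every non-empty graph of minimum degree at least $m-1$, and greedy coloring gives the result. Otherwise, since cycles have treewidth $2$, the girth $g$ of $H$ satisfies $m\ge g\ge(\log d)/c$. We take $c$ small in terms of $\gamma$ and $d_0$, so that in particular $m\ge d_0^{2000}$. By Lemma~\ref{lem:key}, it suffices to show that $H$ is $d$-divisible or $d_0$-divisible. We use Lemma~\ref{lem:div} with $\delta:=c/\log d$.

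Suppose that $m\ge d^{2000}$. Taking $r=m/d^{1200}$ gives (i). Taking $r=m/\lambda$ gives (ii), because $(\log\lambda)/\log d=o(1/\lambda)$. Balls of radius $4$ in $H$ have at most $d^5$ vertices, which gives (iii). So $H$ is $d$-divisible.

Suppose that $m<d^{2000}$. We show that $H$ is $d_0$-divisible. As $\delta\log m\le2000c$, taking $r=d_0$ gives (i), and (ii) follows as before. By the Moore bound~\cite{ahl}, a graph of average degree $z\ge2$ and even girth $g'$ has at least $(z-1)^{g'/2-1}$ vertices. Hence every subgraph of $H$ has average degree at most $2.01$, and $H$ is $2$-degenerate.

If more than $m/1000$ vertices have degree at most $1$, then (iii) holds. Otherwise the sum of $\deg(v)-2$ over the vertices of degree at least $3$ is at most $0.012m$. So the vertices of degree different from $2$ number at most $0.013m$, and their degrees sum to at most $0.037m$. At least $0.9m$ vertices are therefore at distance greater than $2$ from all of them. Each of these is within distance $4$ of at most $8$ others, so $m/10$ of them have pairwise distance at least $5$. This gives (iii).
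\end{proof}

\section{Proof of Theorem~\ref{thm:constr}}\label{sec:constr}
Our graph is the incidence graph of a random hypergraph on the cube $\{0,1\}^q$. A subgraph that is spread out over the cube can be cut along a coordinate, and a subgraph of small diameter turns out to be a forest. All distances in this section are Hamming distances.

\begin{lemma}\label{lem:cube}
Let $d,\ell,q$ be as in Theorem~\ref{thm:constr} and put $N:=2^q$. There is a bipartite graph $H$ between the set $\{0,1\}^q$ of \emph{points} and a set of at most $N$ \emph{blocks}, with at least $Nd/2$ edges and maximum degree at most $2d$, together with a map $\varphi:V(H)\to\{0,1\}^q$, such that:
\begin{itemize}
\item For every block $e$ there is a set $I_e$ of at most $2q/\ell$ coordinates such that $\varphi(e)$ and $\varphi(v)$ agree outside $I_e$ for every neighbor $v$ of $e$.
\item If $\varphi(U)$ has diameter at most $q/8$, then $H[U]$ is a forest.
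\end{itemize}
\end{lemma}
\begin{proof}
Let $\varphi$ be the identity on points. We create $N$ blocks independently. For a block $e$, choose $\varphi(e)$ uniformly at random, and let $I_e$ contain each coordinate independently with probability $1/\ell$. Join $e$ to points $e^1,\dots,e^d$, each obtained from $\varphi(e)$ by resampling the coordinates in $I_e$ uniformly and independently. For $s\ne t$, the point $e^s$ is uniform, and $e^t$ arises from it by resampling each coordinate with probability $1/\ell$.

A \emph{chain} of length $j$ consists of distinct blocks $e_1,\dots,e_j$ and indices $s_i\ne t_i$ such that $e_i^{t_i}=e_{i+1}^{s_{i+1}}$ for all $i<j$. It is \emph{bad} if $j\le\ell$ and its ends $e_1^{s_1}$ and $e_j^{t_j}$ are at distance at most $jq/(8\ell)$.

Fix the blocks and the indices. They form a chain with probability $N^{-(j-1)}$. Conditionally on this, the ends differ in each coordinate independently, with probability $\frac12(1-(1-1/\ell)^j)\ge j/(4\ell)$ when $j\le\ell$. By the Chernoff bound, the chain is then bad with probability at most $\exp(-jq/(32\ell))\le d^{-4j}$. So the expected number of bad chains is at most
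$$\sum_{j\ge1}(Nd^2)^jN^{-(j-1)}d^{-4j}\le2N/d^2.$$

Delete one block from every bad chain, every block $e$ with $|I_e|>2q/\ell$, and every block with a point that is joined to at least $2d$ other blocks. The expected number of deleted blocks is at most $N(2d^{-2}+d^{-40}+de^{-d/3})\le N/2$. Fix an outcome in which at least $N/2$ blocks remain. Each has $d$ distinct neighbors, as there are no bad chains of length $1$.

Finally, let $\varphi(U)$ have diameter at most $q/8$. A cycle in $H[U]$ with at most $\ell$ blocks would be a bad chain. A longer cycle would contain a chain of length $\ell$ with both ends in $U$, which would also be bad. So $H[U]$ is a forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constr}]
Let $H$ be given by Lemma~\ref{lem:cube}. We show that every non-empty $U\subseteq V(H)$ contains a set $X$ with $|X|\le256|U|/\ell$, such that each component of $H[U]-X$ is a tree or has at most $\frac{255}{256}|U|$ vertices. The bound $\tw(H[U])\le1+2^{16}|U|/\ell$ then follows by induction on $|U|$. We measure distances between vertices through $\varphi$.

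Suppose first that at least half of $U$ lies within distance $q/32$ of some $z\in U$. The interval $(q/32,q/16]$ contains $\lfloor\ell/64\rfloor\ge\ell/128$ disjoint intervals of the form $(t,t+2q/\ell]$. For one of them, the set $X$ of vertices of $U$ whose distance from $z$ lies in the interval has size at most $128|U|/\ell$. Adjacent vertices are at distance at most $2q/\ell$, so $X$ separates the closer vertices from the farther ones. The former induce a forest, and the latter number at most $|U|/2$.

Otherwise, two independent uniformly random vertices of $U$ have expected distance at least $q/64$. Let $f_i\le1/2$ be the fraction of $U$ on which coordinate $i$ takes its less frequent value. Then $\sum_i2f_i\ge q/64$, so at least $q/128$ coordinates satisfy $f_i\ge1/256$. Since $|I_e|\le2q/\ell$ for all blocks, one of these coordinates $i$ lies in $I_e$ for at most $256|U|/\ell$ blocks $e\in U$. Let $X$ be the set of these blocks. Coordinate $i$ is constant on every component of $H[U]-X$, so each component has at most $\frac{255}{256}|U|$ vertices.
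\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
It remains to prove the upper bound. We pass to a subgraph $F$ in which small sets expand well. This confines almost all of any $F$-model in a pasted graph to a single copy, where randomly missing edges destroy it.

\begin{lemma}\label{lem:upper}
There is a constant $C$ such that every $n$-vertex graph $H$ with $\e(H)\ge n\exp(C\sqrt{\log n})$ has a subgraph $F$ with $f_\ell(F)\ge\vv(F)$.
\end{lemma}
\begin{proof}
Let $C$ be large and $\psi(x):=\exp(C\sqrt{\log x})$. Choose a non-empty subgraph $F\subseteq H$ with $\e(F)\ge\vv(F)\psi(\vv(F))$ and with as few vertices as possible. Put $m:=\vv(F)$ and $d:=\psi(m)$. Since $d<m$, we have $\log m>C^2$, so $m$ and $d$ are large.

Every non-empty proper subset $U\subset V(F)$ spans fewer than $|U|\psi(|U|)$ edges. In particular, $F$ has minimum degree at least $d$. For $1\le x\le m$ we have
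$$\psi(x)\le d\exp\Bigl(-\frac{C\log(m/x)}{2\sqrt{\log m}}\Bigr)=d\exp\Bigl(-\frac{C^2\log(m/x)}{2\log d}\Bigr).$$
It follows that for every non-empty $U\subseteq V(F)$,
\begin{align}
\e(F[U])&\le d|U|/100&&\text{if }|U|\le m/d^{1/4},\label{eq:small}\\
\e(F[U])&<(1-4d^{-1/4})\,d|U|&&\text{if }|U|\le3m/4.\label{eq:large}
\end{align}
Let $j:=\lceil m/\sqrt d\rceil$, so that $\sqrt m\le j\le2m/\sqrt d$.

We claim that if $|X|\le2j$, then all but at most $j/4$ vertices of $F-X$ lie in one component. Let $U$ be a non-empty union of components with $|U|\le2m/3$. Then $md\le\e(F)\le\e(F[U\cup X])+(m-|U|)d$, so $d|U|\le\e(F[U\cup X])$. If $|U\cup X|>m/d^{1/4}$, then $|U|\ge(1-4d^{-1/4})|U\cup X|$, contradicting~\eqref{eq:large}. So~\eqref{eq:small} applies to $U\cup X$ and gives $|U|\le j/4$. If all components had at most $2m/3$ vertices, some union of them would have between $m/3$ and $2m/3$ vertices, which we have just excluded. So one component is larger, and the claim follows by taking $U$ to be the union of the others.

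Take disjoint cliques $A$ and $B$ with $|A|=2j$ and $|B|=m-j$, and add each edge between them independently with probability $3/4$. The probability that some vertex of $B$ has more than $j$ non-neighbors is at most $me^{-j/6}<1/2$.

Call a labelling of some vertices of $A\cup B$ by vertices of $F$ \emph{demanding} if
\begin{itemize}
\item every label is used at most eight times on $A$, at most once on $B$, and not on both, and
\item at least $jd/4$ edges of $F$ join a label used on $A$ to a label used on $B$.
\end{itemize}
It is \emph{satisfied} if for each such edge $uv$, some vertex labelled $u$ is adjacent to the vertex labelled $v$. A fixed demanding labelling is satisfied with probability at most $(1-4^{-8})^{jd/4}\le\exp(-4^{-9}m\sqrt d)$. There are at most $(m+1)^{2m}$ labellings, and $\sqrt d\ge\log^2m$. So we can fix an outcome in which no demanding labelling is satisfied and every vertex of $B$ has at most $j$ non-neighbors.

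By Lemma~\ref{lem:paste}, identifying many copies of this graph along $A$ gives a graph $G$ with $\chi_\ell(G)\ge2j+(m-j)-j=m$. It remains to show that $G$ is $F$-minor-free.

Suppose that $(Z_v)$ is an $F$-model in $G$, and let $X$ be the set of vertices whose branch sets meet $A$. Then $|X|\le2j$, so the largest component $\Gamma$ of $F-X$ has at least $m-9j/4$ vertices. All its branch sets lie in a single copy of $B$, which we again call $B$. At most $|B|-\vv(\Gamma)\le5j/4$ of them have more than one vertex. So the set $Y$ of vertices of $\Gamma$ with single-vertex branch sets satisfies $|V(F)\setminus Y|\le4j$.

At least $m-|B|=j$ branch sets avoid $B$. By the claim, at least $3j/4$ of these meet $A$, and at most $j/4$ branch sets have more than eight vertices in $A$. Hence there is a set $T\subseteq X$ with $|T|\ge j/2$ whose branch sets avoid $B$ and have at most eight vertices in $A$. By~\eqref{eq:small}, the number of edges of $F$ between $T$ and $Y$ is at least
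$$jd/2-2\e(F-Y)\ge jd/2-8jd/100\ge jd/4.$$
There are no edges between different copies of $B$. So for each such edge $uv$ with $u\in T$, the vertex in $Z_v$ has a neighbor in $Z_u\cap A$. Labelling $Z_u\cap A$ by $u$ for $u\in T$, and $Z_v$ by $v$ for $v\in Y$, gives a satisfied demanding labelling. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, let $c$ be as in Theorem~\ref{thm:pos} and apply Theorem~\ref{thm:constr} with $\ell:=\lceil2^{16}c^{-1}\log(2d)\rceil$. Then $q=O(\log^2d)$. So for large $n$ we can choose $d=\exp(\Omega(\sqrt{\log n}))$ with $2^{q+1}\le n$.

Take $\lfloor n/2^{q+1}\rfloor$ disjoint copies of the resulting graph, and add isolated vertices to reach $n$ vertices. This graph is bipartite, has maximum degree at most $2d$, and each of its subgraphs $H'$ satisfies $\tw(H')\le1+c\,\vv(H')/\log(2d)$. By Theorem~\ref{thm:pos} it belongs to $\mathcal H$, and it has at least $nd/8$ edges.
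\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Let $C$ be as in Lemma~\ref{lem:upper} and $M:=2^{26}C^2$. For large $d$, let $H$ be given by Theorem~\ref{thm:constr} with $\ell:=\lceil2^{16}M^{-1}\log(2d)\rceil$. Then $H$ is bipartite of maximum degree at most $2d$, and $\tw(H')\le1+M\vv(H')/\log(2d)$ for all $H'\subseteq H$. On the other hand, $\log\vv(H)\le q+1\le2^{24}M^{-1}\log^2d$. So the density of $H$ is at least $d/4\ge\sqrt d\ge\exp(C\sqrt{\log\vv(H)})$, and $H\notin\mathcal H$ by Lemma~\ref{lem:upper}.
\end{proof}

\end{document}
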